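\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\poly}{poly}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\NLIN}{\mathrm{NLIN}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\DTIME}{\mathrm{DTIME}}

\begin{document}

\title{\Large Minimum Common String Partition Parameterized by Partition Size
Is as Hard as Nondeterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Minimum Common String Partition} one has to decide whether a string of length~$n$ can be cut into at most~$k$ blocks that can be rearranged into a second string. The problem is fixed-parameter tractable for~$k$, but no $2^{O(k)}\poly(n)$-time algorithm is known. We show that $O(m)$ blocks over a binary alphabet can simulate $m$ steps of any linear-time nondeterministic random access machine. A single-exponential algorithm would therefore imply $\NTIME(t)\subseteq\DTIME(2^{O(t/\log t)})$. For strings of length $\poly(k)$ with $O(k)$ runs, such an algorithm exists if and only if all of these machines can be simulated deterministically in $2^{O(m)}$ time.
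\end{abstract}

\section{Introduction}

When two genomes contain several copies of a gene, it is not known in advance which copies correspond to each other. A natural choice is the correspondence that breaks the genomes in the fewest places. This leads to the notion of a \emph{common string partition} (CSP) of two strings $x$ and~$y$. It consists of factorizations $x=x_1\cdots x_k$ and $y=y_1\cdots y_k$ into nonempty \emph{blocks}, together with a bijection that \emph{matches} every block of~$x$ to an equal block of~$y$. The number~$k$ is the \emph{size} of the CSP.
\begin{quote}
\textsc{Minimum Common String Partition (MCSP)}\\
Input: Length-$n$ strings $x,y$ and a positive integer $k$.\\
Question: Do $x$ and $y$ have a CSP of size at most $k$?
\end{quote}
The problem goes back to Chen et al.~\cite{CZF05} and Swenson et al.~\cite{SMEM08}. It is APX-hard with two copies of each letter~\cite{GKZ05} and NP-hard on binary strings~\cite{JZZZ12}. It can be approximated within $O(\log n\log^* n)$~\cite{CM07} and solved in $O(1.62^n)$ time~\cite{CKMNR21}. The first parameterized algorithms combined $k$ with a second parameter~\cite{Dam08,JZZZ12,BFKR13}. Bulteau and Komusiewicz~\cite{BK14} then gave a $k^{21k^2}\poly(n)$-time algorithm. They expected an improvement to $k^{O(k)}\poly(n)$, and left open whether $2^{O(k)}\poly(n)$ can be reached by avoiding the enumeration of the matchings between blocks.

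Negative answers to such questions have usually been derived from the Exponential Time Hypothesis~\cite{LMS18}. In 2026, however, a subexponential algorithm for \textsc{3-Sat} was announced; see~\cite{MIT26,DL26} for discussions. Building on it, Strassle and Subercaseaux~\cite{SS26} simulate $t$ steps of a nondeterministic Turing machine in deterministic time $2^{O(t/\sqrt{\log t})}$. Our proofs use neither the hypothesis nor these algorithms.

We relate the question for MCSP directly to the cost of simulating nondeterminism. We prove that every problem in Grandjean's class $\NLIN$ of nondeterministic linear time~\cite{Gra90,Gra94} reduces to binary MCSP, with a number of blocks that is linear in the number of machine steps. Since one step can guess a logarithmic number of bits, the matching of $k$ blocks can carry out an arbitrary linear-time search over $\Omega(k\log k)$ bits. A single-exponential algorithm for MCSP would thus speed up all nondeterministic computations, beyond the bound of~\cite{SS26}. For the kind of instances that our reduction produces, we also prove the converse.

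Some ingredients are borrowed. Encoding numbers by runs of one letter is a standard device in hardness proofs for strings. The fact that breakpoints in periodic regions shift together along alternating cycles is used algorithmically in~\cite{BK14}. Our description of computations in Section~\ref{sec:machines} is a variant of known ones~\cite{GS89,GO98} and checks memory accesses in the spirit of Blum et al.~\cite{BEGKN94}. For other complete problems of $\NLIN$, see~\cite{Gra90,CG06}. The new part is the simulation of arbitrarily many uses of one permutation by a CSP, in which every block has only two ends.

\paragraph*{Basic Notation.}
We write $[q]$ for $\{1,\dots,q\}$. A \emph{breakpoint} of a CSP is a pair of neighboring positions of $x$ or of $y$ that lie in different blocks. A \emph{run} of a string is a maximal nonempty interval on which only one letter occurs. In a string over $\{\la,\lb\}$, we call a run of $\lb$'s a \emph{tile}, and a run of $\la$'s between two tiles a \emph{gap}. The following lemma lets us prescribe the overall form of a CSP.

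\begin{lemma}\label{lem:forced}
Let $x$ and $y$ be strings over $\{\la,\lb\}$ with exactly $k$ tiles each. Suppose that all gaps of $x$ have even length and all gaps of $y$ have odd length. Then, in a CSP of size at most $k$, every block has the form $\la^{\lambda}T\la^{\rho}$, where $\lambda,\rho\ge0$ and $T$ is an entire tile.
\end{lemma}
\begin{proof}
Consider one of the two strings. Each of its $k-1$ gaps forms, with its two neighboring letters, a substring $\lb\la^\ell\lb$. By the parity assumption this substring does not occur in the other string, so it contains a breakpoint. No two of these substrings share a pair of neighboring positions, and the string has at most $k-1$ breakpoints. Hence each of the substrings contains exactly one breakpoint and there are no others. The $j$th block thus contains the whole $j$th tile and no further~$\lb$.
\end{proof}
We call $\lambda$ and $\rho$ the \emph{left flank} and the \emph{right flank} of the tile. Two blocks of this form are equal if and only if their tiles have the same length and the same flanks.

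\section{Fundamental Definitions and an Outline of the Reduction}

The reduction leads from machines to strings through two intermediate problems on permutations. We define these problems first and then explain how they fit together.

\paragraph{Machines, Permutation Systems, and Walks.}
A \emph{machine} has a finite program, finitely many registers, and memory cells with addresses $0,1,2,\dots$. Registers and cells hold nonnegative integers. An instruction sets a register to a constant, to a nondeterministically guessed number, or to the sum or the truncated difference of two registers; or it loads from or stores into the cell addressed by a register; or it jumps if two registers are equal; or it accepts. An \emph{input of length $m$} is a sequence of $m\ge1$ numbers from $\{0,\dots,m\}$. It is placed in cells $1,\dots,m$, the first register holds~$m$, and all other cells and registers hold~$0$.

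\begin{definition}
A set $L$ of inputs belongs to $\NLIN$ if there are a machine and an integer $c\ge1$ with the following property. An input of length $m$ is in $L$ if and only if it has an accepting computation with at most $cm$ steps in which no number exceeds $cm$.
\end{definition}
Note that an input of length $m$ has $\Theta(m\log m)$ bits, and that trying all guesses takes $m^{O(m)}$ time.

A \emph{table} is a function from $[q]$ to $\mathbb{Z}$, given by the list of its values. The first intermediate problem asks for permutations that satisfy inequalities between table entries.

\begin{definition}
Let $g_1,\dots,g_r$ be unknown permutations of $[q]$. A \emph{term} is a pair $(w,u)$, where $w$ is a table and $u$ is a (possibly empty) composition of unknowns and their inverses. A \emph{permutation system} over $[q]$ is a finite set of conditions
\[
w_1(u_1(i))+\dots+w_h(u_h(i))\ge0\qquad\text{for all }i\in[q],
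\]
where the $(w_l,u_l)$ are terms. Its \emph{shape} is what remains when $q$ and the tables are disregarded. The system is \emph{solvable} if some choice of the unknowns satisfies all conditions.
\end{definition}

In the second problem, every permutation may be used only twice.

\begin{definition}
A \emph{walk} of even length $s$ over $[q]$ consists of a permutation $\pi$ of $[s]$, called its \emph{order}, and tables $w_1,\dots,w_s$ such that $w_s$ is identically zero and $\sum_{j\in[s]}\sum_{i\in[q]}w_j(i)=0$. Given permutations $p_1,\dots,p_s$ of $[q]$ and a \emph{start} $i_1\in[q]$, we define \emph{positions} and \emph{partial sums} by
\[
i_{j+1}:=p_{\pi(j)}(i_j),\qquad S_j:=w_1(i_1)+\dots+w_j(i_j)\qquad(j\in[s]).
\]
The permutations \emph{satisfy} the walk if $S_j\ge0$ for all starts and all $j\in[s]$.
\end{definition}

\begin{definition}
A \emph{double walk} is a pair of walks of the same length $s$ over the same set $[q]$, where the order of the first walk is the identity. It is \emph{solvable} if some $p_1,\dots,p_s$ satisfy both walks.
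\end{definition}

Informally, step $j$ of a walk adds the entry of $w_j$ at the current position and then moves by $p_{\pi(j)}$. For fixed $j$, the position $i_j$ takes every value in $[q]$ exactly once as the start varies. The final sums $S_s$ of all starts therefore add up to zero, which gives the following.

\begin{observation}\label{obs:zero}
If a walk is satisfied, then $S_s=0$ for every start.
\end{observation}

\paragraph{An Outline of the Reduction.}
Suppose that a tile $T$ occurs $q$ times in each string. By Lemma~\ref{lem:forced}, a small CSP matches these occurrences according to a permutation $p$ of~$[q]$. Matched occurrences have equal left flanks, so $p$ transports $q$ numbers from $x$ to~$y$. The two flanks that meet in a gap add up to the length of the gap. Thus a number can be handed on to a neighboring tile, changed by an amount of our choice. Following the flanks from tile to tile gives a walk, and its partial sums are nonnegative because flanks are. The right flanks give a second walk that uses the same permutations. In Section~\ref{sec:strings} we turn this idea into a reduction from double walks to MCSP, and we derive our main results from it and from two lemmas whose proofs are postponed.

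A tile has no third flank, whereas a computation needs to look at its data more often. Section~\ref{sec:copy} removes this restriction. We give every use of a permutation its own copy and evaluate all conditions along the first walk. The entire second walk is spent on checking that the copies agree. Section~\ref{sec:machines} describes a computation of $m$ steps by a constant number of permutations of $O(m)$ elements.

\section{Encoding of Double Walks by Strings}
\label{sec:strings}

Consider a double walk of length $s$ over $[q]$. Let $v_1,\dots,v_s$ be the tables of the first walk. Let $w_1,\dots,w_s$ be the tables of the second walk and $\pi$ its order, and write $t^*:=\pi^{-1}(t)$. Put
\[
V:=\sum_{j\in[s]}\Bigl(\max_i|v_j(i)|+\max_i|w_j(i)|\Bigr),\qquad V_j:=V\ \text{ for }j<s,\qquad V_s:=0 .
\]
For $j\in[s]$ and $i\in[q]$ we define the gap lengths
\[
X_j(i):=4\bigl(V_j-v_j(i)\bigr)+2,\qquad
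X'_j(i):=4\bigl(V_j-w_j(i)\bigr)+2,\qquad
Y_j:=4V_j+2-(-1)^j .
\]
All of these numbers are positive; for $j=s$ this uses $v_s=w_s=0$. The numbers $X_j(i)$ and $X'_j(i)$ are even and the numbers $Y_j$ are odd. Since $s$ is even, $Y_s=1$.

Let $Z$, $T_j$, $C_{j,i}$ and $D_{j,i}$, for $j\in[s]$ and $i\in[q]$, be the strings $\lb^1,\dots,\lb^{2sq+s+1}$ in any order. We read $C_{s+1,i}$ as $C_{1,i}$ and $D_{s+1,i}$ as $D_{1,i}$. For $t\in[s]$ and $i\in[q]$ define the \emph{pieces}
\begin{align*}
P_{t,i}&:=\la^2\;C_{t,i}\;\la^{X_t(i)}\;T_t\;\la^{X'_{t^*}(i)}\;D_{t^*,i}\;\la^2,\\
Q_{t,i}&:=\la^2\;C_{t+1,i}\;\la^{Y_t}\;T_t\;\la^{Y_{t^*}}\;D_{t^*+1,i}\;\la^2 .
\end{align*}
With the products taken over all pairs $(t,i)$ in lexicographic order, the instance is
\[
x:=\Bigl(\prod_{t,i}P_{t,i}\Bigr)\,\la\,(\la Z\la)^{sq},\qquad
y:=\la\prod_{t,i}\bigl(\la Z\la\,Q_{t,i}\bigr),\qquad k:=4sq .
\]
Each string contains every $C_{j,i}$ and every $D_{j,i}$ once as a tile, every $T_t$ exactly $q$ times, and $Z$ exactly $sq$ times. It thus has $k$ tiles and $2k+1$ runs. The entries of the tables of each walk sum to zero and $s$ is even, so $\sum_{j,i}X_j(i)=\sum_{j,i}X'_j(i)=q\sum_jY_j$. Hence both strings have the same length $n=O(k(k+V))$.

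The tiles $Z$ only serve to adjust parities. The gaps that do not lie within a single piece have length $2$ or $4$ in~$x$ and length $3$ in~$y$. Therefore Lemma~\ref{lem:forced} applies.

\begin{lemma}\label{lem:strings}
The double walk is solvable if and only if $x$ and $y$ have a CSP of size at most~$k$.
\end{lemma}
\begin{proof}
Let $e_j:=1$ for odd $j$ and $e_j:=0$ for even $j$, so that $e_j=-\sum_{l=1}^{j}(-1)^l$.

Assume first that there is a CSP of size at most $k$. By Lemma~\ref{lem:forced}, it matches tiles of the same length and with the same flanks. Define the permutation $p_t$ by requiring that the tile $T_t$ in $P_{t,i}$ is matched to the tile $T_t$ in $Q_{t,p_t(i)}$. We show that $p_1,\dots,p_s$ satisfy the first walk.

The two occurrences of $C_{j,i}$ are matched to each other. Let $f_j(i)$ be their common right flank, and let $f_{s+1}:=f_1$. The left flank of $T_j$ in $P_{j,i}$ equals the left flank of $T_j$ in $Q_{j,p_j(i)}$, that is,
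\begin{equation}\label{eq:flank}
X_j(i)-f_j(i)=Y_j-f_{j+1}(p_j(i)).
\end{equation}
Fix a start $i_1$. By~\eqref{eq:flank} we have $f_{j+1}(i_{j+1})=f_j(i_j)+4v_j(i_j)-(-1)^j$, and so
\begin{equation}\label{eq:sum}
f_{j+1}(i_{j+1})=f_1(i_1)+4S_j+e_j\qquad\text{for all }j\in[s].
\end{equation}
In $Q_{s,i_1}$, the tile $C_{1,i_1}$ is followed by a gap of length $Y_s=1$. Hence $f_1(i_1)\le1$. The left-hand side of~\eqref{eq:sum} is nonnegative, so $4S_j\ge-2$. As $S_j$ is an integer, $S_j\ge0$.

For the second walk, let $f'_j(i)$ be the left flank of $D_{j,i}$. Comparing the right flanks of $T_{\pi(j)}$ in $P_{\pi(j),i}$ and in $Q_{\pi(j),p_{\pi(j)}(i)}$ gives
\begin{equation}\label{eq:flank2}
X'_j(i)-f'_j(i)=Y_j-f'_{j+1}(p_{\pi(j)}(i)).
\end{equation}
Moreover, $D_{1,i}$ is preceded by a gap of length $1$ in $Q_{\pi(s),i}$. The same computation shows that the second walk is satisfied.

Now assume that $p_1,\dots,p_s$ satisfy both walks. We construct a CSP by specifying all flanks. Set $f_1(i):=0$ for all $i$, and define $f_2,\dots,f_s$ by~\eqref{eq:sum}. This is well defined because every value of $i_{j+1}$ arises from exactly one start, and the values are nonnegative because $S_j\ge0$. By Observation~\ref{obs:zero} and since $e_s=0$, Equation~\eqref{eq:sum} also holds for $j=s$ with $f_{s+1}=f_1$. Consequently,~\eqref{eq:flank} holds for all $j$ and $i$. For $i=i_j$, the common value of its two sides is
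\[
4(V_j-S_j)+2-(-1)^j-e_j .
\]
This is positive, since $S_j\le V$ for $j<s$ and $S_s=V_s=0$.

Give both occurrences of $C_{j,i}$ the right flank $f_j(i)$. Give $T_j$ in $P_{j,i}$ and in $Q_{j,p_j(i)}$ the common value of~\eqref{eq:flank} as left flank. In the same way, the second walk and~\eqref{eq:flank2} provide the left flanks of the tiles $D_{j,i}$ and the right flanks of the tiles $T_t$. The left flank of every $C_{j,i}$ and the right flank of every $D_{j,i}$ is~$2$. In each string, the first $Z$ has left flank~$2$, and all other flanks of the tiles $Z$ are~$1$.

The flanks cover every run of $\la$'s exactly, so they define factorizations of $x$ and $y$ into $k$ blocks. Match the tiles $T_t$ according to $p_t$, the two occurrences of each $C_{j,i}$ and of each $D_{j,i}$ to each other, and the tiles $Z$ from left to right. Matched blocks are then equal.
\end{proof}

We need two further lemmas, which are proved in Sections~\ref{sec:copy} and~\ref{sec:machines}. The first one says that two uses of each permutation are enough.

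\begin{lemma}\label{lem:copy}
Fix a shape. A permutation system of this shape over $[q]$, where $q\ge2$, whose table entries have absolute value at most $W$ can be transformed in polynomial time into a double walk over $[q]$ that is solvable if and only if the system is. The length of the double walk depends only on the shape, and its table entries have absolute value $(q+W)^{O(1)}$.
\end{lemma}

The second one says that permutation systems can describe computations.

\begin{lemma}\label{lem:machine}
For every $L\in\NLIN$ there are a shape and a polynomial-time algorithm that maps an input of length $m$ to a permutation system of this shape that is solvable if and only if the input is in~$L$. The system is over $[q]$ with $q\ge2$ and $q=\Theta(m)$, and its table entries have absolute value $q^{O(1)}$.
\end{lemma}

Together, the three lemmas give the main result.

\begin{theorem}\label{thm:main}
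For every $L\in\NLIN$ there is a polynomial-time many-one reduction from $L$ to \textsc{Minimum Common String Partition} that maps an input of length $m$ to an instance $(x,y,k)$ with $k=\Theta(m)$. The strings $x$ and $y$ are binary, have $2k+1$ runs each, and have length $k^{O(1)}$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:machine} and~\ref{lem:copy} yield a double walk over $[q]$ with $q=\Theta(m)$, whose length $s$ depends only on $L$ and for which $V=q^{O(1)}$. The instance constructed from it has $k=4sq=\Theta(m)$ and $n=O(k(k+V))=k^{O(1)}$, so it can be written down in polynomial time. By Lemma~\ref{lem:strings}, it is a yes-instance if and only if the input is in~$L$.
\end{proof}

For an integer $c\ge1$, call an instance of MCSP \emph{$c$-sparse} if $n\le k^c$ and each string has at most $ck$ runs. On these instances, MCSP is exactly as hard as $\NLIN$, whatever the complexity of $\NLIN$ may be.

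\begin{theorem}\label{thm:equiv}
For every nondecreasing function $F\colon\mathbb{N}\to\mathbb{N}$ with positive values, the following are equivalent.
\begin{enumerate}
\item For every $c$, the $c$-sparse instances of MCSP can be solved in $F(O(k))\cdot\poly(k)$ time.
\item Every $L\in\NLIN$ can be decided in $F(O(m))\cdot\poly(m)$ time.
\end{enumerate}
In particular, this holds for $F(k)=2^k$.
\end{theorem}
\begin{proof}
For a fixed $L$, the instances of Theorem~\ref{thm:main} are $c$-sparse for some constant $c$. Hence the first statement implies the second.

For the converse, fix $c$ and consider a $c$-sparse instance with $k\ge2$. Number its letters from $1$ to at most $2ck$. Write each string as the list of its runs, where a run is given by its letter and by its length in base~$k$, with $c+1$ digits. Together with $k$ and some padding, this is an input of length $m=\Theta(k)$, computable in $\poly(k)$ time.

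The blocks of a factorization of $x$ into at most $k$ blocks have at most $(c+1)k$ runs in total. A machine guesses the lists of runs of at most $k$ blocks with this total size. It also guesses a second order of the blocks, and checks by marking that each block occurs in it once. For each of the two orders it scans the blocks, merges neighboring runs of the same letter, and compares the result with $x$ or $y$, respectively. Adding or comparing two run lengths takes $O(1)$ steps on numbers of size $O(k)$, so there are $O(k)$ steps in total. We have thus reduced the $c$-sparse instances to a fixed set in $\NLIN$, with $m=\Theta(k)$.
\end{proof}

We list some consequences that a single-exponential algorithm would have. In a binary constraint satisfaction problem, each constraint specifies the allowed pairs of values for two variables.

\begin{corollary}\label{cor:consequences}
Suppose that MCSP on binary strings can be solved in $2^{O(k)}\poly(n)$ time. Then:
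\begin{enumerate}
\item Every $L\in\NLIN$ can be decided in $2^{O(m)}$ time.
\item $\NTIME(t)\subseteq\DTIME(2^{O(t/\log t)})$ for every time-constructible $t$ with $t(n)\ge n$, where $\NTIME$ refers to multitape Turing machines.
\item For two graphs with at most $m$ vertices and $m$ edges each, the existence of a homomorphism can be decided in $2^{O(m)}$ time.
\item There is one constant $\gamma$ such that, for every fixed domain size $d$, binary constraint satisfaction problems with $m$ constraints can be solved in $O(\gamma^m)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
Part~1 follows from Theorem~\ref{thm:main}.

For Part~2 we use a result of Grandjean~\cite{Gra90}: a language accepted in linear time by a nondeterministic multitape Turing machine belongs to $\NLIN$ when its words of length $\ell$ are packed into $m=\Theta(\ell/\log\ell)$ numbers. Pad the given word to length $\ell=t(n)$ and apply Part~1.

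For Part~3, a machine guesses the image of each vertex and, for each edge, the index of its image in the edge list of the second graph. It checks each edge in $O(1)$ steps.

For Part~4, list the triples consisting of the number of a binary relation on the domain and a pair that this relation allows. There are at most $d^22^{d^2}$ triples. If $m$ is at least this large, then the list and the constraints form an input of length $O(m)$, with a constant that does not depend on~$d$. A machine guesses the values of the variables and one triple for each constraint, and checks each constraint in $O(1)$ steps. This machine is the same for all~$d$. Instances with smaller $m$ are solved by exhaustive search, in a time that depends only on~$d$.
\end{proof}

\section{Copying Permutations Along a Walk}
\label{sec:copy}

We now prove Lemma~\ref{lem:copy}. The first walk evaluates the conditions of the system, provided that its steps use the intended permutations. The second walk forces them to do so.

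\begin{proof}[Proof of Lemma~\ref{lem:copy}]
We may assume that the system has at least one condition and one unknown $g_1$. We replace every empty composition by $g_1^{-1}g_1$. A constant is regarded as a term with a constant table.

\emph{The first walk.} The \emph{excursion} for a term $(w,u)$ is the following sequence of steps. It first applies the factors of $u$ one by one, which leads from a position $i$ to $u(i)$. It then applies their inverses in reverse order, which leads back to~$i$. The first step of the way back has table $w$, and all other steps have the zero table. The excursion thus adds $w(u(i))$ to the partial sum.

Consider a condition $A(i):=w_1(u_1(i))+\dots+w_h(u_h(i))\ge0$, and let $M:=\sum_l\max_i|w_l(i)|$. For this condition we perform the excursions for
\[
M,\ (w_1,u_1),\dots,(w_h,u_h),\ -M,\quad M,\ (-w_1,u_1),\dots,(-w_h,u_h),\ -M .
\]
Suppose that they begin at position $i$ with partial sum zero. After the first $-M$ the partial sum is $A(i)$, and at the end it is zero again. Every other value that it takes is $M$ plus some of the summands of $A(i)$, and hence nonnegative. So all partial sums are nonnegative if and only if $A(i)\ge0$.

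We concatenate these sequences for all conditions and append two steps with zero tables. Let $s$ be the total number of steps. Each step $j\le s-2$ has a \emph{label}, namely the unknown or inverse unknown that it is meant to apply. In the walk itself, step $j$ applies its own permutation~$p_j$. Call $p_1,\dots,p_s$ \emph{consistent} if there is a choice of the unknowns under which $p_j$ equals its label for all $j\le s-2$. By the above, consistent permutations satisfy the first walk if and only if this choice solves the system.

Every excursion uses the labels $g$ and $g^{-1}$ equally often, for each unknown $g$. In particular, $s$ is even. The nonzero tables come in pairs of opposite sign, and the last table is zero. So we have indeed defined a walk.

\emph{The second walk.} For each unknown $g$, form a \emph{group} by listing the steps with label $g$ or $g^{-1}$ so that the two labels alternate. Let $\pi(1),\dots,\pi(s-2)$ be the concatenation of the groups, and let $\pi$ fix $s-1$ and $s$. Let $J$ be the set of all $j\le s-3$ such that $\pi(j)$ and $\pi(j+1)$ belong to the same group. The permutations are consistent if and only if $p_{\pi(j+1)}=p_{\pi(j)}^{-1}$ for all $j\in J$. Since $i_j$ takes every value in $[q]$, this is equivalent to
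\begin{equation}\label{eq:return}
i_{j+2}=i_j\qquad\text{for all $j\in J$ and all starts,}
\end{equation}
where the positions now refer to the order $\pi$. For a given start, let
\[
\Delta:=\sum_{j\in J}q^{\,j}\,(i_{j+2}-i_j).
\]
The differences in this sum have absolute value less than $q$. If $j$ is the smallest index with a nonzero difference, then $\Delta$ is not divisible by $q^{j+1}$. Hence~\eqref{eq:return} holds if and only if $\Delta=0$ for all starts.

Collecting the occurrences of each position, we write $\Delta=\sum_{j=1}^{s-1}\alpha_ji_j$ with integers $\alpha_j$ that do not depend on the start. They satisfy $\sum_j\alpha_j=0$. Let $M':=q\sum_j|\alpha_j|$. For $j<s$, let the $j$th table of the second walk be $i\mapsto\alpha_ji$, except that we add $M'$ to the first table and subtract $M'$ from table $s-1$. The last table is zero. All table entries then sum to zero, so this is a walk.

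We have $S_j\ge0$ for $j<s-1$ by the choice of $M'$, and $S_{s-1}=S_s=\Delta$. By Observation~\ref{obs:zero}, the second walk is satisfied if and only if $\Delta=0$ for all starts, that is, if and only if the permutations are consistent.

The double walk is therefore solvable if and only if the system is. Its length $s$ depends only on the shape, and its table entries have absolute value $O(W+q^{s})$.
\end{proof}

\section{Permutation Systems for Computations}
\label{sec:machines}

It remains to prove Lemma~\ref{lem:machine}. Let $L\in\NLIN$ be defined by a machine and a constant~$c$. For an input of length $m$, put $N:=cm$ and $q:=3N+1$. We call the elements of $[2N+1]$ \emph{rows}, and a function from the rows to $\{0,\dots,N\}$ a \emph{column}. We first show how permutation systems can speak about unknown columns.

\paragraph*{Restricting a condition.}
A condition can be imposed on a prescribed subset of $[q]$ only. To this end, add a term with empty composition whose table is zero on the subset, and elsewhere equals the sum of the largest absolute values of the other tables of the condition. An equation is expressed by two inequalities. In particular, we can force an unknown permutation $\sigma$ to satisfy $\sigma(i)=i+1$ for all $i<q$.

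\paragraph*{Unknown columns.}
We represent an unknown column by two new unknown permutations $g$ and $h$. Its entry in row $i$ is $g(i)-h(i)$, and we require $0\le g(i)-h(i)\le N$ on all rows.

\begin{observation}\label{obs:columns}
Every column $f$ can be represented in this way.
\end{observation}
\begin{proof}
Sort the rows by their $f$-value, breaking ties arbitrarily. Let $h(i)$ be the rank of row $i$, and let $g(i):=h(i)+f(i)$. Both functions are strictly increasing along the sorted order and have values in $[q]$. Hence they extend to permutations of $[q]$.
\end{proof}

If $u$ is an unknown permutation, then the entry $g(u(i))-h(u(i))$ in row $u(i)$ is a sum of two terms, and so is every integer multiple of it. We can therefore impose linear inequalities on the numbers $i$ and $u(i)$ and on the entries of the columns in rows $i$ and $u(i)$.

\paragraph*{Boolean combinations.}
We can also impose any fixed Boolean combination of such inequalities on a set of rows. The negation of $A\ge0$ is $-A-1\ge0$, so we may write the combination as a conjunction of disjunctions of inequalities. For each inequality $A(i)\ge0$ we introduce a new column $z$ and require
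\[
z(i)\le1\qquad\text{and}\qquad A(i)+M\bigl(1-z(i)\bigr)\ge0 .
\]
Here $M$ is the sum of the largest absolute values of the tables in $A$. Thus $z(i)=0$ is always allowed, and $z(i)=1$ is allowed exactly if $A(i)\ge0$. For each disjunction we require that the corresponding entries $z(i)$ sum to at least one.

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
We let an accepting instruction repeat itself without any effect, so that we only need to consider computations with exactly $N$ steps. We also pretend that an instruction which does not use the memory reads cell~$0$ and ignores the result. Every step then accesses exactly one of the cells $0,\dots,N$.

The rows $1,\dots,N+1$ are the \emph{initial rows}, one for each cell. The rows $N+2,\dots,2N+1$ are the \emph{step rows}, one for each step in chronological order. There are three \emph{memory columns} $\mathit{addr}$, $\mathit{old}$ and $\mathit{new}$, for the address of the accessed cell and its content before and after the access. The \emph{state columns} hold the state before and the state after the step. A state consists of the register contents and of one bit for each instruction, which tells whether it is the current one. Besides the columns and $\sigma$, there is one more unknown permutation~$\eta$. We impose the following conditions.
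\begin{enumerate}
\item In each initial row $i$, we have $\mathit{addr}(i)=i-1$, and $\mathit{new}(i)$ is the initial content of cell $i-1$.
\item Each step row describes a legal step of the machine, assuming that the accessed cell contains the value $\mathit{old}$.
\item The state before the first step is the initial state, and the last step executes an accepting instruction. For every step row $i$ except the last, the state after the step equals the state before the step in row $\sigma(i)$.
\item For each step row $i$, we have $\eta(i)<i$, $\mathit{addr}(\eta(i))=\mathit{addr}(i)$, and $\mathit{new}(\eta(i))=\mathit{old}(i)$.
\end{enumerate}
Condition~2 is a case distinction over the instructions of the program, and each case is a Boolean combination of linear inequalities between the entries of one row. For example, a load requires that $\mathit{addr}$ equals the addressing register, that $\mathit{new}$ and the target register after the step both equal $\mathit{old}$, that the other registers are unchanged, and that the next instruction becomes current. All four conditions can thus be expressed as described above. The resulting shape depends only on the machine. The tables are computable in polynomial time and have entries of absolute value $q^{O(1)}$.

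Suppose that there is an accepting computation with $N$ steps and numbers at most~$N$. Fill in the columns accordingly, with zeros in unused entries, and represent them by Observation~\ref{obs:columns}. For a step row $i$, let $\eta(i)$ be the last row before $i$ with the same address. It exists because of the initial rows. This map is injective, so it extends to a permutation of $[q]$. All conditions are satisfied.

Conversely, consider a solution of the system. Fix an address, and let $r_0<r_1<\dots<r_d$ be the rows with this address. Then $r_0$ is an initial row and the others are step rows. By Condition~4, $\eta(r_l)\in\{r_0,\dots,r_{l-1}\}$ for $l\ge1$. Since $\eta$ is injective, induction on $l$ gives $\eta(r_l)=r_{l-1}$. Hence each access finds the value left by the previous access to the same cell, or the initial content if there was none. By Conditions~1--3, the step rows therefore form an accepting computation with $N$ steps, in which no number exceeds~$N$. Thus the input is in~$L$.
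\end{proof}

\section{Conclusion}

Choosing the matching between the blocks of a common string partition is as hard as any nondeterministic computation of proportional length. A $2^{O(k)}\poly(n)$-time algorithm for MCSP would save a full logarithmic factor in the exponent of exhaustive search for every nondeterministic Turing machine. The same applies to signed MCSP: if all letters of our instances get a positive sign, then no reversed block can be matched.

This is not a proof that no single-exponential algorithm exists. Theorem~\ref{thm:equiv} shows that, on sparse instances, the question is the same as a general open question about nondeterminism. We have not proved this equivalence for all instances. A natural way to extend it would be to reduce an arbitrary instance to $2^{O(k)}\poly(n)$ sparse ones with $O(k)$ blocks each. The related question of whether MCSP has a polynomial kernel (see, for example,~\cite{BCD15}) is also left open here.

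\end{document}
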